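\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Sp}{\textsc{Spoiler}}
\newcommand{\Du}{\textsc{Duplicator}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\ts}{\twoheadrightarrow}
\newcommand{\R}{\mathrel{R}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\D}[1]{\mathrm{D}_{#1}}
\newcommand{\eqv}[2]{\approx^{#1}_{(#2)}}
\newcommand{\dc}[1]{\langle #1\rangle}
\newcommand{\New}{\mathrm{New}}

\title{Optimal Games for Bisimulations with Abstraction and Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branching, $\eta$-, delay and weak bisimilarity can be characterised by games in which the players move pebbles along single transitions. We determine what such games must cost. We give one game that covers all four bisimulations, combined with any of the six divergence conditions of van Glabbeek, Luttik and Tr\v{c}ka or with plain preservation of divergence. It uses two pebbles for weak and delay bisimilarity and three for $\eta$- and branching bisimilarity. It has a B\"uchi winning condition, and its arena has the same order of size as that of the strong bisimulation game. We prove that each of these three resources is optimal. In particular, no two-pebble parity game characterises branching bisimilarity, even on finite systems. We also settle which of the six divergence conditions yield the same equivalence.
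\end{abstract}

\maketitle

\section{Introduction}

A bisimulation game explains the difference between two systems by a dialogue between \Sp, who proposes transitions, and \Du, who has to imitate them. For strong bisimilarity this takes two pebbles, one on each system, and every move follows one transition~\cite{Sti99}. Once internal steps are hidden, a single challenge may need an arbitrarily long answer. A game that still proceeds one transition at a time must then remember something about the answer under construction, and must prevent \Du{} from postponing it forever.

De Frutos Escrig, Keiren and Willemse~\cite{FKW17} showed that this can be done uniformly for branching, $\eta$-, delay and weak bisimilarity. Their game has a B\"uchi winning condition, and its configurations record up to four states. A variant captures explicit divergence, in the form of condition $\D4$ of van Glabbeek, Luttik and Tr\v{c}ka~\cite{GLT09}. For the other five conditions of~\cite{GLT09}, they ask whether there are games, whether the resulting relations are equivalences, and which of them coincide~\cite[Section~6.2]{FKW17}. They also propose finding a game for the coarser treatment of divergence in~\cite{BKO87}.

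We answer these questions, and we find out how much of the machinery in such a game is unavoidable.

\subsection*{Contributions}
Our first result extends both characterisation theorems of~\cite{FKW17}.
\begin{quote}
\emph{Contribution 1.} For each of the four bisimulations, all six divergence conditions yield equivalences. They yield one equivalence for branching bisimulation, and exactly two for each of the other three (Theorem~\ref{thm:classification}). A single parameterised B\"uchi game characterises all of these, as well as the divergence-blind relations and those that merely preserve divergence (Theorem~\ref{thm:game}).
\end{quote}
The game is also smaller. Over a fixed set of actions, its arena has $O(n(n+m))$ moves on a system with $n$ states and $m$ transitions. The table compares it with the game of~\cite{FKW17}, counting moves on a complete transition graph.
\begin{center}
\begin{tabular}{l|cc|cc}
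 & \multicolumn{2}{c|}{pebbles} & \multicolumn{2}{c}{moves}\\
 & \cite{FKW17} & here & \cite{FKW17} & here\\\hline
weak, delay & 4 & 2 & $\Theta(n^5)$ & $\Theta(n^3)$\\
$\eta$ & 4 & 3 & $\Theta(n^5)$ & $\Theta(n^3)$\\
branching & 3 & 3 & $\Theta(n^4)$ & $\Theta(n^3)$
\end{tabular}
\end{center}
Our second and main result concerns all games with a finite control, finitely many pebbles and a parity condition. We call these \emph{local games}.
\begin{quote}
\emph{Contribution 2.} The game is optimal among local games, for every one of these equivalences. Branching and $\eta$-bisimilarity need three pebbles, even on finite systems with one visible action (Theorem~\ref{thm:pebbles}). No number of pebbles allows a co-B\"uchi condition on all systems (Theorem~\ref{thm:cobuchi}), or an arena with $o(nm)$ moves (Theorem~\ref{thm:size}).
\end{quote}
The third pebble is needed only because of divergence: on non-divergent systems two pebbles suffice for all four bisimulations (Proposition~\ref{prop:nondiv}).

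\subsection*{Related work}
The closest work is~\cite{FKW17}, from which we take the parametric definition of bisimulation and the use of a B\"uchi condition against procrastination. Bulychev et al.~\cite{BKZ07} gave an earlier single-step game that is correct on non-divergent systems. In the game of Yin et al.~\cite{YFH14}, \Du{} answers with a whole sequence of transitions. Bisping and Jansen~\cite{BJ24} have since captured a large part of the spectrum of weak equivalences in one energy game. Its configurations contain sets of states, and it observes stability but not explicit divergence. We know of no earlier lower bounds on the resources of games for these bisimilarities.

Local games are, apart from tests, the model checking games of the polyadic $\mu$-calculus~\cite{And94,Ott99}, with pebbles corresponding to arity. Strong bisimilarity and several coarser relations are definable with arity two~\cite{LLV14}. For weak and delay bisimilarity without divergence, our game is just the evident unfolding of the definition in this style. Lange~\cite{Lan15} separates the arities at each fixed level of fixpoint alternation by diagonalisation. Our lower bound is combinatorial and holds regardless of alternation.

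Our treatment of divergence adapts the composition and stuttering-closure arguments of~\cite{Bas96,GLT09}, which deal with branching bisimulation. For weak bisimulation, Liu, Yu and Zhang~\cite{LYZ17} relate explicit divergence to a condition in the style of $\D4$, so that case of Theorem~\ref{thm:classification}(1) should be credited in substance to them. Inert steps and bottom states, which guide the design of our games, come from Groote and Vaandrager~\cite{GV90}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} defines the relations and the class of games. Section~\ref{sec:div} compares the divergence conditions. Section~\ref{sec:game} presents the game and proves it correct, and Section~\ref{sec:opt} proves it optimal. Section~\ref{sec:ext} treats non-divergent systems and simulations, and Section~\ref{sec:closing} concludes.

\section{Preliminaries}\label{sec:prelim}

A \emph{labelled transition system} (LTS) consists of a set $S$ of states, a set $A$ of actions containing the internal action $\tau$, and transitions $s\tr{a}s'$. We write $\ts$ and $\ts^+$ for the reflexive-transitive and the transitive closure of $\tr\tau$. We write $s\tr{(a)}s'$ if $s\tr a s'$, or if $a=\tau$ and $s=s'$. A \emph{divergence} of $s$ is an infinite path $s=s_0\tr\tau s_1\tr\tau\cdots$. An LTS without divergences is \emph{non-divergent}.

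\begin{defi}[\cite{FKW17}]\label{def:bisim}
Let $x,y\in\{o,b\}$. A symmetric relation $R$ is an \emph{$(x,y)$-bisimulation} if $s\R t$ and $s\tr a s'$ imply that
\begin{itemize}
\item $a=\tau$ and $s'\R t$, or
\item there is a path $t\ts t_1\tr a t_2\ts t'$ with $s'\R t'$, where $s\R t_1$ if $x=b$, and $t_2=t'$ if $y=b$.
\end{itemize}
\end{defi}
For $y=b$, the definition in~\cite{FKW17} asks for $s'\R t_2$, which is equivalent. The pairs $(b,b)$, $(b,o)$, $(o,b)$ and $(o,o)$ give branching, $\eta$-, delay and weak bisimulation, respectively; see~\cite{GW96}.

\begin{defi}
A relation $R$ satisfies one of the following \emph{divergence conditions} if the corresponding statement holds for all $s\R t$ and every divergence $(s_k)_k$ of $s$.
\begin{itemize}
\item[$\D{}$:] If $s_k\R t$ for all $k$, then $t$ has a divergence $(t_l)_l$ with $s_k\R t_l$ for all $k,l$.
\item[$\D0$:] If $s_k\R t$ for all $k$, then there is $t\tr\tau t'$ with $s_k\R t'$ for all $k$.
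\item[$\D1$:] If $s_k\R t$ for all $k$, then there is $t\tr\tau t'$ with $s_k\R t'$ for some $k$.
\item[$\D2$:] There is $t\tr\tau t'$ with $s_k\R t'$ for some $k$.
\item[$\D3$:] The state $t$ has a divergence $(t_l)_l$ such that for every $l$ there is a $k$ with $s_k\R t_l$.
\item[$\D4$:] There is $t\ts^+t'$ with $s_k\R t'$ for some $k$.
\item[$\Delta$:] The state $t$ has a divergence.
\item[$\mathrm N$:] (No requirement.)
\end{itemize}
For a condition $z$, we write $\eqv z{x,y}$ for the union of all $(x,y)$-bisimulations that satisfy $z$.
\end{defi}
The first six conditions are those of~\cite{GLT09}, and $\Delta$ is the one that~\cite{FKW17} attributes to~\cite{BKO87}. We call $\mathrm N$, $\Delta$, $\D4$ and $\D2$ the \emph{basic} conditions. Each of them is preserved under unions of relations.

To prove lower bounds we need to say what counts as a game.

\begin{defi}\label{def:local}
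Let $A$ be finite and $k\ge2$. A \emph{local game with $k$ pebbles} has a finite set $Q$ of control states, each with an owner and a priority in $\mathbb N$, an initial state $q_0$, and finitely many rules $(q,\iota,q')$. On an LTS, a \emph{configuration} is a tuple $(q,p_1,\dots,p_k)\in Q\times S^k$. The owner of $q$ picks a rule $(q,\iota,q')$, executes the instruction $\iota$, and passes control to $q'$. An instruction is one of the following:
\begin{itemize}
\item a \emph{slide} $(i,a)$, which replaces $p_i$ by an $a$-successor of the owner's choice;
\item a \emph{rearrangement} $\pi\colon\{1,\dots,k\}\to\{1,\dots,k\}$, which replaces the pebble positions by $(p_{\pi(1)},\dots,p_{\pi(k)})$;
\item a \emph{test}, which is a Boolean combination of statements $p_i=p_j$ and $p_i\tr a p_j$. It can be executed only if it is true, and it moves no pebble.
\end{itemize}
A player who cannot move loses. \Du{} wins an infinite play if the largest priority that occurs infinitely often is even. The game is \emph{B\"uchi} if all priorities are in $\{1,2\}$, and \emph{co-B\"uchi} if they are in $\{0,1\}$.

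We say that \Du{} \emph{wins from $(s,t)$} if she has a winning strategy from $(q_0,s,t,\dots,t)$. The game \emph{characterises} the relation formed by these pairs. Its \emph{arena} consists of the configurations and moves reachable from all such starting configurations.
\end{defi}

The games of~\cite{Sti99,BKZ07,FKW17} are of this kind once their moves are split into instructions. We use two facts. First, parity games are determined, and each player has one positional strategy that wins from every configuration in that player's winning region~\cite{GTW02}. Second, the winner of a configuration depends only on the part of the LTS that is reachable from the pebbles.

\section{Divergence Conditions}\label{sec:div}

We begin with a relaxed form of bisimulation. It drives both the comparison of the conditions and the soundness proof for our game. We write $R^*$ for the reflexive-transitive closure of $R$.

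\begin{defi}\label{def:loose}
A symmetric relation $R$ is a \emph{loose $(x,y)$-bisimulation} if $s\R t$ and $s\tr a s'$ imply that there is a path $t\ts t_1\tr{(a)}t_2\ts t'$ with $s'\R t'$, where $t\mathrel{R^*}t_1$ if $x=b$, and $t_2=t'$ if $y=b$.
\end{defi}
Every $(x,y)$-bisimulation is loose, since $t\R s\R t_1$ implies $t\mathrel{R^*}t_1$. The point of the definition is that the side condition on $t_1$ no longer mentions $s$.

\begin{lem}\label{lem:closure}
If $R$ is a loose $(x,y)$-bisimulation satisfying a basic condition $z$, then $R^*$ is an $(x,y)$-bisimulation satisfying $z$.
\end{lem}
\begin{proof}
Put $E=R^*$, an equivalence. Call a relation $P\subseteq E$ \emph{good} if it satisfies $z$, and if $s\mathrel Pt$ and $s\tr as'$ imply that there is a path $t\ts t_1\tr{(a)}t_2\ts t'$ with $s'\mathrel Pt'$, where $t\E t_1$ if $x=b$, and $t_2=t'$ if $y=b$. The identity and $R$ are good. By induction on the length of a path, every good $P$ satisfies
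\begin{equation}\label{eq:paths}
s\mathrel Pt\text{ and }s\ts s'\quad\Longrightarrow\quad t\ts t'\text{ and }s'\mathrel Pt'\text{ for some }t'.
\end{equation}
We show that the composition of good relations $P$ and $P'$ is good. Let $s\mathrel Pt\mathrel{P'}u$.

Suppose that $s\tr as'$ is matched by $t\ts t_1\tr{(a)}t_2\ts t'$. By~\eqref{eq:paths} there is $u\ts u_0$ with $t_1\mathrel{P'}u_0$. If $t_1\tr at_2$ is a transition, match it by $u_0\ts u_1\tr{(a)}u_2\ts u_3$. Otherwise put $u_1=u_2=u_3=u_0$. In both cases $t_2\mathrel{P'}u_3$, so~\eqref{eq:paths} gives $u_3\ts u'$ with $t'\mathrel{P'}u'$. If $y=b$, we can take $u'=u_3=u_2$. If $x=b$, we have $u\E t\E t_1\E u_0\E u_1$.

Now let $(s_k)_k$ be a divergence of $s$. The cases $z=\mathrm N$ and $z=\Delta$ are clear. Otherwise, apply $z$ for $P$ repeatedly to suffixes of $(s_k)_k$, obtaining a divergence $(t_l)_l$ of $t$.
\begin{itemize}
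\item If $z=\D2$, then for every $l$ there is a $k$ with $s_k\mathrel Pt_l$. Condition $\D2$ for $P'$ gives $u\tr\tau u'$ with $t_l\mathrel{P'}u'$ for some $l$, as required.
\item If $z=\D4$, then such a $k$ exists for infinitely many $l$. Condition $\D4$ for $P'$ gives $u\ts^+u'$ with $t_l\mathrel{P'}u'$ for some $l$. Choose $l'\ge l$ and $k$ with $s_k\mathrel Pt_{l'}$. By~\eqref{eq:paths} there is $u'\ts u''$ with $t_{l'}\mathrel{P'}u''$, as required.
\end{itemize}

Hence all powers of $R$ are good, and so is their union $E$. It remains to remove the optional step. Let $s\E t$, and let $s\tr as'$ be matched by $t\ts t_1\tr{(a)}t_2\ts t'$. If $x=b$ then $s\E t_1$. So Definition~\ref{def:bisim} is met unless $a=\tau$ and $t_1=t_2$. In that case, if $t_2\ne t'$, the first transition of $t_2\ts t'$ serves as the middle step. Otherwise $t'=t_1$. If then $x=b$ or $t=t_1$, we have $s'\E t$. In the remaining case $x=o$, and the last transition of $t\ts t_1$ serves as the middle step.
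\end{proof}

\begin{lem}\label{lem:stutter}
For basic $z$, the relation ${\approx}={\eqv z{x,y}}$ is an equivalence and an $(x,y)$-bisimulation satisfying $z$. It has the \emph{stuttering property}: if $s\ts t\ts s'$ and $s\approx s'$, then $s\approx t$.
\end{lem}
\begin{proof}
Being a union, $\approx$ is an $(x,y)$-bisimulation satisfying $z$. By Lemma~\ref{lem:closure} the same holds for $\approx^*$, so ${\approx^*}={\approx}$.

Write $s\succeq t$ if $s\ts\bar s\approx t$ for some $\bar s$. By~\eqref{eq:paths} this is a preorder. Let $s\R t$ mean that $s\succeq t$ and $t\succeq s$, so that ${\approx}\subseteq R$. Suppose $s\R t$, and fix $t\ts\bar t\approx s$. Every transition of $s$ can be matched from $\bar t$, and hence from $t$. Since $t\R s\R\bar t$, this shows that $R$ is loose.

Next we check $z$ for the pair $(s,t)$. If $\bar t=t$ or $z\in\{\mathrm N,\Delta\}$, it follows from $z$ for $\approx$. Otherwise $t\tr\tau t'\ts\bar t$ for some $t'$. Then $t'\succeq s\succeq t\succeq t'$, so $s\R t'$, and both $\D2$ and $\D4$ hold with $k=0$.

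Lemma~\ref{lem:closure} now gives $R\subseteq{\approx}$. The hypothesis of the stuttering property implies $s\R t$, which finishes the proof.
\end{proof}

\begin{thm}\label{thm:classification}
Let $x,y\in\{o,b\}$.
\begin{enumerate}
\item The conditions $\D{}$, $\D0$, $\D1$ and $\D4$ yield the same equivalence.
\item The conditions $\D2$ and $\D3$ yield the same equivalence.
\item We have ${\eqv{\D2}{x,y}}\subseteq{\eqv{\D4}{x,y}}\subseteq{\eqv{\Delta}{x,y}}\subseteq{\eqv{\mathrm N}{x,y}}$. The first inclusion is an equality on all LTSs if and only if $(x,y)=(b,b)$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $\approx$ for $\eqv{\D4}{x,y}$. In view of Lemma~\ref{lem:stutter}, only the comparisons need proof.

(1) Clearly $\D{}$ implies $\D0$, which implies $\D1$. Let $R$ be an $(x,y)$-bisimulation satisfying $\D1$, let $s\R t$, and let $(s_k)_k$ be a divergence of $s$. If $s_k\R t$ for all $k$, then $\D1$ gives the conclusion of $\D4$. Otherwise there is a $k$ such that $s_k\R t$ but not $s_{k+1}\R t$. The transition $s_k\tr\tau s_{k+1}$ must then be matched by a path $t\ts^+t'$ with $s_{k+1}\R t'$. So $R$ satisfies $\D4$.

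Conversely, we show that $\approx$ satisfies $\D{}$. Suppose $s_k\approx t$ for all $k$. Condition $\D4$ gives $t\tr\tau t_1\ts t'$ with $t'\approx t$. By stuttering, $t_1\approx t$, so $s_k\approx t_1$ for all $k$. Iterating yields the required divergence of $t$.

(2) Condition $\D3$ implies $\D2$. Applying $\D2$ repeatedly to suffixes gives $\D3$, as in~\cite{GLT09}.

(3) Condition $\D2$ implies $\D4$, and repeated use of $\D4$ gives $\Delta$. For $(b,b)$ the equality is due to~\cite{GLT09}; here is the argument. Let $s\approx t$ and let $(s_k)_k$ be a divergence of $s$. If $s_k\approx t$ for all $k$, use $\D{}$. Otherwise choose $k$ as in~(1). We obtain $t\ts t_1\tr\tau t'$ with $t_1\approx s_k\approx t$ and $t'\approx s_{k+1}$. By stuttering, the second state of this path is equivalent to $s_k$ or to $s_{k+1}$. So $\approx$ satisfies $\D2$. The other three pairs are dealt with in Example~\ref{ex:sep}.
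\end{proof}

\begin{exa}\label{ex:sep}
Consider the LTS given by
\[
p=c.0+\tau.q,\qquad p'=c.0+\tau.q+\tau.r,\qquad q=a.0+\tau.r,\qquad r=\tau.r.
\]
Let $R$ be the identity together with $(p,p')$ and $(p',p)$. The transition $p'\tr\tau r$ is matched by $p\tr\tau q\tr\tau r$. Taking the second or the first of these steps as the middle step shows that $R$ is a delay and an $\eta$-bisimulation. It satisfies $\D4$, since all divergences pass through $r$.

However, no weak bisimulation relating $p'$ and $p$ satisfies $\D2$. The only $\tau$-successor of $p$ is $q$, which is weakly bisimilar to no state of the divergence $p',r,r,\dots$.

This example repairs the one in~\cite[Section~6.2]{FKW17}, which lacks the action $c$. The states $0$, $1$, $5$ and $6$ of that system form one class of a branching bisimulation satisfying $\D2$.
\end{exa}

\section{A Generic Game}\label{sec:game}

\subsection{The Game}
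In the game of~\cite{FKW17}, the source $s$ of a challenge $s\tr as'$ stays in the configuration while \Du{} builds her answer. We discard it at once. When $x=b$, \Sp{} may instead object to any internal step $v\tr\tau v'$ of the answer, by claiming that $v$ and $v'$ are inequivalent. Only at that moment are three states in play.

By Theorem~\ref{thm:classification} it suffices to treat the basic conditions. Square brackets denote configurations of \Sp, and angle brackets those of \Du.

\begin{defi}\label{def:game}
Let $x,y\in\{o,b\}$ and let $z$ be basic. In the \emph{$(x,y,z)$-game}, \Sp{} can move from a \emph{position} $[s,t]$
\begin{itemize}
\item[(S1)] to $[t,s]$;
\item[(S2)] to $\dc{s',t}_a$, for some $s\tr as'$;
\item[(S3)] to $\dc{s,t}_\uparrow$ if $z\in\{\D2,\D4\}$, and to $\dc{s,t}_\Delta$ if $z=\Delta$.
\end{itemize}
From $\dc{u,v}_a$, \Du{} can
\begin{itemize}
\item[(M1)] move to $[u,v]$, if $a=\tau$;
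\item[(M2)] pick $v\tr\tau v'$, and move to $\dc{u,v'}_a$ if $x=o$ and to $[u,v,v']_a$ if $x=b$;
\item[(M3)] pick $v\tr av'$, and move to $\dc{u,v'}_*$ if $y=o$ and to $[u,v']$ if $y=b$.
\end{itemize}
The remaining moves are as follows.
\begin{itemize}
\item From $[u,v,v']_a$, \Sp{} either \emph{accepts}, moving to $\dc{u,v'}_a$, or \emph{objects}, moving to $[v,v']$.
\item From $\dc{u,v}_*$, \Du{} moves to $[u,v]$, or to $\dc{u,v'}_*$ for some $v\tr\tau v'$.
\item From $\dc{u,v}_\uparrow$, \Du{} may \emph{wait}, moving to $[u,v]_\uparrow$. From there \Sp{} must pick $u\tr\tau u'$ and move to $\dc{u',v}_\uparrow$. Instead of waiting she may pick $v\tr\tau v'$, and move to $\dc{u,v'}_*$ if $z=\D4$ and to $[u,v']$ if $z=\D2$.
\item From $\dc{u,v}_\Delta$, \Du{} moves to $[u]_\Delta$ or to $\dc v_\Delta$. In each of these the owner must replace the state by a $\tau$-successor, staying in a configuration of the same form.
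\end{itemize}
A player who cannot move loses. \Du{} wins an infinite play if it visits infinitely many positions or infinitely many configurations $\dc v_\Delta$.
\end{defi}

\begin{thm}\label{thm:game}
On every LTS, \Du{} wins the $(x,y,z)$-game from $[s,t]$ if and only if $s\eqv z{x,y}t$. For fixed finite $A$, this is a local B\"uchi game with two pebbles if $x=o$ and three if $x=b$. On an LTS with $n$ states and $m$ transitions, its arena has $O(n(n+m))$ moves.
\end{thm}

\begin{exa}
Let $v=a.0$, $s=a.0+c.0+\tau.v$ and $t=c.0+\tau.v$. From $[s,t]$, \Sp{} plays $s\tr a0$, and \Du{} has to take $t\tr\tau v$. If $x=o$, she completes her answer with $v\tr a0$. If $x=b$, \Sp{} objects, and wins from $[t,v]$ by playing $t\tr c0$. His objection identifies the internal step that loses an option.
\end{exa}

\subsection{Soundness and Completeness}
Write $\approx$ for $\eqv z{x,y}$. Observe that \Du{} wins $[u]_\Delta$ exactly when $u$ has no divergence, and $\dc v_\Delta$ exactly when $v$ has one. So she wins $\dc{s,t}_\Delta$ exactly when the pair $(s,t)$ satisfies $\Delta$.

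\begin{lem}[Completeness]\label{lem:complete}
If $s\approx t$, then \Du{} wins $[s,t]$.
\end{lem}
\begin{proof}
We show that from such a position she can either win outright or reach another position with equivalent states in finitely many moves. This is clear after (S1), and after (S3) with $z=\Delta$.

Suppose \Sp{} plays (S2) with $s\tr as'$. If $a=\tau$ and $s'\approx t$, she uses (M1). Otherwise she follows a path $t\ts t_1\tr at_2\ts t'$ given by Definition~\ref{def:bisim}, arriving at $[s',t']$ unless \Sp{} objects. If $x=b$, then $t_1\approx s\approx t$, so by stuttering all states on $t\ts t_1$ are equivalent. An objection therefore also leads to a position with equivalent states.

Suppose he plays (S3) with $z\in\{\D2,\D4\}$. At $\dc{u,t}_\uparrow$ she looks for a state $t'\approx u$ with $t\tr\tau t'$ if $z=\D2$, or with $t\ts^+t'$ if $z=\D4$. If there is one, she walks to $[u,t']$, and otherwise she waits. If she waited forever, \Sp{} would trace a divergence of $s$ that violates $z$. So either she stops waiting or he gets stuck.
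\end{proof}

\begin{lem}[Soundness]\label{lem:sound}
If \Du{} wins $[s,t]$, then $s\approx t$.
\end{lem}
\begin{proof}
Let $R$ be the set of pairs $(s,t)$ for which she wins $[s,t]$. It is symmetric by (S1). Let $s\R t$ and fix a winning strategy from $[s,t]$. Every position that can be reached under this strategy belongs to $R$.

Let \Sp{} play (S2) with $s\tr as'$ and accept every step. Since \Du{} wins, the play reaches a position $[s',t']$. On the way she traces a path $t\ts t_1\tr{(a)}t_2\ts t'$, with $t_2=t'$ if $y=b$. If $x=b$, \Sp{} could have objected to any step $v\tr\tau v'$ of $t\ts t_1$. Hence $v\R v'$ for each such step, and so $t\mathrel{R^*}t_1$. Thus $R$ is a loose $(x,y)$-bisimulation.

For $z\in\{\D2,\D4\}$, let \Sp{} play (S3) and follow a given divergence $(s_k)_k$ of $s$. He never gets stuck, so the play reaches a position $[s_k,t']$. Here $t\tr\tau t'$ if $z=\D2$, and $t\ts^+t'$ if $z=\D4$. So $R$ satisfies $z$. For $z=\Delta$ this was observed above. Lemma~\ref{lem:closure} gives $R\subseteq{\approx}$.
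\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
The characterisation follows from Lemmata~\ref{lem:complete} and~\ref{lem:sound}. Put the subscripts of the configurations in the control state. Every move is then a bounded sequence of slides and rearrangements.

For $x=b$, the third pebble rests on the second. To move from $v$ to $v'$, we slide the third pebble and then rearrange. So every configuration is determined by its control state and either two states, or one state and one transition. A slide is determined by its rule, one transition and one further state. All other moves number $O(1)$ per configuration. This gives the bound.
\end{proof}

\section{Optimality}\label{sec:opt}

From now on $A$ is finite and contains a visible action $a$. By Theorem~\ref{thm:classification}, all our equivalences contain $\eqv{\D2}{b,b}$ and are contained in weak bisimilarity. Those with $x=b$ are contained in $\eta$-bisimilarity. We state the lower bounds for every relation in these intervals.

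\subsection{The Number of Pebbles}

\begin{thm}\label{thm:pebbles}
There is no local game with two pebbles such that, on all finite LTSs over $\{\tau,a\}$, \Du{} wins from $(s,t)$ whenever $s\eqv{\D2}{b,b}t$, and loses whenever $s$ and $t$ are not $\eta$-bisimilar.
\end{thm}

We shall stack many levels, each offering a set of options, and delete some options from the top level of one side. With one pebble on each side, \Du{} can usually use an option from a lower level instead, so she needs only boundedly many options at the top. The players may also put both pebbles on the same side, where they can inspect the top level closely. The following lemma lets us hide the deletion from such an inspection. We write $[d]$ for $\{1,\dots,d\}$.

\begin{lem}\label{lem:ramsey}
For every finite set $K$ there is a $d$ with the following property. If a colour $f(B,j)\in K$ is given for all $j\in B\subseteq[d]$, then there are $\emptyset\ne B'\subsetneq B\subseteq[d]$ with $f(B',j)=f(B,j)$ for all $j\in B'$.
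\end{lem}
\begin{proof}
Suppose not. For each $d$ there are finitely many counterexamples, and each restricts to one for $d-1$. By K\"onig's lemma there is a colouring, defined for all finite sets $B$ of positive integers, that has no such pair.

Let $w(B)$ be the word that lists the colours $f(B,j)$ in increasing order of $j$. By Ramsey's theorem there are infinite sets $X_1\supseteq X_2\supseteq\cdots$ such that $w$ has a constant value $w_k$ on the $k$-element subsets of $X_k$. Higman's lemma~\cite{Hig52} says that in every infinite sequence of words over a finite alphabet, some word is a subsequence of a later one. So $w_k$ is a subsequence of $w_l$ for some $k<l$.

Take $B\subseteq X_l$ of size $l$, and let $B'$ consist of its elements at the places of this subsequence. Since $B'\subseteq X_k$, we have $w(B')=w_k$. Thus $f(B',\cdot)$ and $f(B,\cdot)$ agree on $B'$, a contradiction.
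\end{proof}

Fix $d$, and let $\alpha=(B_1,\dots,B_n)$ be a sequence of non-empty subsets of $[d]$. The LTS $G(\alpha)$ has states $\ell_0,\dots,\ell_{d+n}$ and, on each \emph{level} $i\in[n]$, states $u_i$ and $g_{i,j}$ for $j\in B_i$. Its transitions are
\[
\ell_{r+1}\tr a\ell_r,\qquad u_i\tr a\ell_{d+i},\qquad u_i\tr\tau g_{i',j}\ \ (i'\le i,\ j\in B_{i'}),\qquad g_{i,j}\tr\tau u_i,\qquad g_{i,j}\tr a\ell_j.
\]
The LTS $H(\alpha)$ has states $\ell'_0,\dots,\ell'_{d+n}$ and $h_1,\dots,h_n$, with transitions
\[
\ell'_{r+1}\tr a\ell'_r,\qquad h_i\tr\tau h_{i'}\ \ (i'\le i),\qquad h_i\tr a\ell'_r\ \ (r\in B_i\cup\{d+i\}).
\]
Let $L(\alpha)$ be their disjoint union. We write $\beta B$ for the sequence $\beta$ extended by $B$.

\begin{lem}\label{lem:systems}
Let $\beta B$ have length $n$, and let $\emptyset\ne B'\subsetneq B$.
\begin{enumerate}
\item In $L(\beta B)$ we have $u_n\eqv{\D2}{b,b}h_n$.
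\item In the disjoint union of $G(\beta B')$ and $H(\beta B)$, the states $u_n$ and $h_n$ are not $\eta$-bisimilar.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the equivalence with classes $\{\ell_r,\ell'_r\}$ and $C_i=\{u_i,h_i\}\cup\{g_{i,j}\mid j\in B_i\}$. The transitions from $C_i$ are $\tau$-steps into $C_{i'}$ for $i'\le i$, and $a$-steps into $\{\ell_r,\ell_r'\}$ for $r\in B_i\cup\{d+i\}$. Every state of $C_i$ can perform each of these after $\tau$-steps within $C_i$. So the equivalence is a branching bisimulation. Every state of $C_i$ has a $\tau$-successor in $C_i$, so $\D2$ holds with $k=0$.

(2) The states $\ell_r$ and $\ell'_j$ are weakly bisimilar only if $r=j$. Let $j\in B\setminus B'$. To match $h_n\tr a\ell'_j$, we need $u_n\ts v\tr a\ell_j$ with $v$ being $\eta$-bisimilar to $h_n$. Necessarily $v=g_{i,j}$ for some $i<n$. But such a state cannot match $h_n\tr a\ell'_{d+n}$.
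\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pebbles}]
Suppose there is such a game. By recording in the control state which pebble plays which role, we may assume that the pebbles are never swapped. The only non-trivial rearrangements then \emph{copy} one pebble onto the other. Let $Q$ be the set of control states, and let $d$ be given by Lemma~\ref{lem:ramsey} for $2(3|Q|^2+1)4^{|Q|}$ colours.

\smallskip\noindent\emph{Step 1: choosing the lower levels.}
For $\alpha=(B_1,\dots,B_n)$, let $\New(\alpha)$ be the set of pairs $(q,w)$, with $q\in Q$ and $w$ a state of $H(\alpha)$, such that in $L(\alpha)$
\begin{itemize}
\item \Du{} wins $(q,g_{n,j},w)$ for some $j\in B_n$, and
\item she wins no configuration $(q,g_{i,j},w)$ with $i<n$.
\end{itemize}
Extending $\alpha$ adds no transitions from existing states, so it does not change the winner of any existing configuration. Hence the sets $\New(\alpha')$, for the non-empty prefixes $\alpha'$ of $\alpha$, are pairwise disjoint.

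If $\alpha$ has length $d+1$, then $H(\alpha)$ has $3(d+1)$ states. So these $d+1$ sets cannot all have more than $3|Q|$ elements. Start from the empty sequence, and keep appending a set for which $\New$ has more than $3|Q|$ elements, as long as there is one. This process must stop. It stops at a sequence $\beta$ such that
\[
|\New(\beta B)|\le3|Q|\qquad\text{for all non-empty }B\subseteq[d].
\]
Fix $\beta$, and let $n-1$ be its length.

\smallskip\noindent\emph{Step 2: a strategy that needs few options at the top.}
For each non-empty $B\subseteq[d]$, let $W_B$ be \Du's winning region on $L(\beta B)$. Take a positional strategy that wins from all of $W_B$, and modify it as follows. Suppose that from $(q,u_n,w)\in W_B$, with $w$ in $H(\beta B)$, it slides the first pebble to reach $(q',g_{n,j},w)$. If some $(q',g_{i,j'},w)$ with $i<n$ lies in $W_B$, redirect the move to such a configuration. The same rule allows this, since $u_n\tr\tau g_{i,j'}$. Call the resulting strategy $\sigma_B$.

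Plays from $W_B$ that follow $\sigma_B$ stay in $W_B$. Each contains at most one redirected move, because afterwards no pebble can reach $u_n$. So $\sigma_B$ still wins from all of $W_B$.

Let $T(B)$ be the set of $j\in B$ such that $\sigma_B$ slides from some $(q,u_n,w)\in W_B$, with $w$ in $H(\beta B)$, to some $(q',g_{n,j},w)$. Such a move was not redirected, so $(q',w)\in\New(\beta B)$. There are thus at most $3|Q|$ possibilities for $w$, and each pair $(q,w)$ contributes at most one $j$. Hence $|T(B)|\le3|Q|^2$.

\smallskip\noindent\emph{Step 3: choosing the top level.}
For $j\in B\subseteq[d]$, let the colour $f(B,j)$ consist of
\begin{itemize}
\item the number $|T(B)|$ and the truth value of $j\in T(B)$, and
\item the sets $\{q\mid(q,u_n,u_n)\in W_B\}$ and $\{q\mid(q,g_{n,j},g_{n,j})\in W_B\}$.
\end{itemize}
Lemma~\ref{lem:ramsey} gives $\emptyset\ne B'\subsetneq B$ whose colours agree on $B'$. Then $T(B')=T(B)\cap B'$ and $|T(B')|=|T(B)|$, so $T(B)\subseteq B'$.

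\smallskip\noindent\emph{Step 4: the contradiction.}
Let $L'$ be the disjoint union of $G(\beta B')$ and $H(\beta B)$. It arises from $L(\beta B)$ by deleting the states $g_{n,j}$ with $j\in B\setminus B'$. These states can be entered only from $u_n$. By Lemma~\ref{lem:systems}(1), $(q_0,u_n,h_n)\in W_B$. Let \Du{} play from this configuration on $L'$, following $\sigma_B$ until a pebble is copied.

During this phase the first pebble is in $G(\beta B')$ and the second is in $H(\beta B)$. Every move on $L'$ is also a move on $L(\beta B)$. Every move prescribed by $\sigma_B$ is available on $L'$, because $T(B)\subseteq B'$. So the play stays in $W_B$, and she wins it if no pebble is ever copied.

Otherwise the first copy leads to some $(q,v,v)\in W_B$. If $v$ is not on level $n$ of $G(\beta B')$, then the part reachable from $v$ is the same in $L'$ and in $L(\beta B)$. If $v=u_n$, or $v=g_{n,j}$ with $j\in B'$, then the agreement of colours gives $(q,v,v)\in W_{B'}$. In this case the part reachable from $v$ is the same in $L'$ and in $L(\beta B')$. Either way she wins $(q,v,v)$ on $L'$, and she switches to a strategy that does so.

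Hence \Du{} wins from $(u_n,h_n)$ on $L'$. This contradicts Lemma~\ref{lem:systems}(2).
\end{proof}

The model checking game of a polyadic $\mu$-calculus formula of arity $k$ is a local game with $k$ pebbles; see~\cite[Section~2]{Lan15}. This gives the following consequence.

\begin{cor}
No formula of arity two in the polyadic $\mu$-calculus defines branching bisimilarity or $\eta$-bisimilarity on finite LTSs, with or without any of the divergence conditions.
\end{cor}

\subsection{The Winning Condition}
Safety and reachability conditions are special cases of the co-B\"uchi condition, so the next theorem excludes these as well. The proof follows a known idea, namely that bisimilarity can express the ill-foundedness of an order; compare~\cite{San17}. We use the fact that the well-orders do not form an analytic subset of the space of linear orders on $\mathbb N$~\cite[Section~27]{Kec95}.

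\begin{thm}\label{thm:cobuchi}
There is no local co-B\"uchi game, with any number of pebbles, such that on all countable, finitely branching LTSs \Du{} wins from $(s,t)$ whenever $s\eqv{\D2}{b,b}t$, and loses whenever $s$ and $t$ are not weakly bisimilar.
\end{thm}
\begin{proof}
Fix an enumeration $e_0,e_1,\dots$ of $X=\mathbb N\cup\{\top,\top'\}$. Extend a given linear order $<$ on $\mathbb N$ to $X$ by putting $\top<\top'$ above everything else. Define an LTS on $X\times\mathbb N$. It has $\tau$-transitions in both directions between $(e,i)$ and $(e,i+1)$, and a transition $(e,i)\tr a(e_i,0)$ whenever $e_i<e$. Let $s=(\top,0)$ and $t=(\top',0)$.

Suppose $<$ is a well-order. We show by induction on $e'$ that $(e,i)$ and $(e',i')$ are not weakly bisimilar when $e<e'$. The second state can reach $(e,0)$ by $\tau$-steps and one $a$-step. Every answer from the first ends in some $(e'',i'')$ with $e''<e$, and the induction hypothesis applies. In particular, $s$ and $t$ are not weakly bisimilar.

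Suppose $<$ is not a well-order. Let $I$ be the set of elements that have an infinite descending sequence below them. It is upward closed, contains $\top$ and $\top'$, and has no least element. Take the equivalence with classes $I\times\mathbb N$ and $\{e\}\times\mathbb N$ for $e\notin I$. All $\tau$-steps stay within a class, and every state has one. The states of $\{e\}\times\mathbb N$ reach each other by $\tau$-steps. Every state of $I\times\mathbb N$ can perform an $a$-step into each class after some $\tau$-steps. So this is a branching bisimulation satisfying $\D2$, and it relates $s$ and $t$.

In a game as in the statement, \Sp{} would therefore win from $(s,t)$ exactly for the well-orders. The configurations form a fixed countable set. From each there are finitely many moves, and these depend on finitely many entries of $<$. By K\"onig's lemma, a positional strategy $\sigma$ of \Sp{} is winning if and only if
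\begin{itemize}
\item it supplies a legal move whenever one is needed in a play that follows it, and
\item for every $r$ there is an $r'$ such that each sequence of $r'$ moves that follows it sees priority $1$ at least $r$ times.
\end{itemize}
This is a Borel condition on the pair $({<},\sigma)$. Projecting away $\sigma$ shows that the well-orders form an analytic set, a contradiction.
\end{proof}

\subsection{The Size of the Arena}
On LTSs without $\tau$-steps, all our equivalences coincide with strong bisimilarity. The following bound therefore applies to each of them, at every density of transitions.

\begin{thm}\label{thm:size}
For every local game that characterises strong bisimilarity on finite LTSs over $\{a\}$, there is a constant $K\ge2$ with the following property. For all $r,\delta\ge1$ there is an LTS with $n=2Kr\delta$ states and $m=2(K-1)r\delta^2$ transitions on which the arena has at least $nm/(4K^2)$ moves.
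\end{thm}
\begin{proof}
Let $K=2^{|Q|}+2$. Let $G$ have states $(i,p,j)\in[K]\times[r]\times[\delta]$ and all transitions $(i,p,j)\tr a(i+1,p,j')$. We call $i$ the \emph{layer} of a state. Take the union of $G$ with a disjoint copy $H$.

The automorphisms of $G$ act transitively on the $r\delta$ states of each layer, and on the $r\delta^2$ transitions between two consecutive layers. The arena is invariant under automorphisms applied independently to $G$ and $H$. Suppose it contains a slide in one component while some pebble lies in the other. Then it contains at least $r^2\delta^3\ge nm/(4K^2)$ moves, as required.

Suppose it contains no such slide. Choose states $s$ and $\tilde s$ of $G$, in different layers $i<K$, such that for every $q$ the configurations $(q,s,\dots,s)$ and $(q,\tilde s,\dots,\tilde s)$ have the same winner. This is possible by the choice of $K$. Let $t$ be the copy of $s$ in $H$.

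In a play from $(s,t)$, no slide is available as long as both $s$ and $t$ carry a pebble. The same holds for $(\tilde s,t)$, and tests have the same outcomes in both cases. So replacing $s$ by $\tilde s$ matches the plays of the two games until all pebbles lie on one state. At that point the winners agree. Hence $(s,t)$ and $(\tilde s,t)$ have the same winner. But $s$ is bisimilar to $t$ and $\tilde s$ is not, a contradiction.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Non-Divergent Systems}
The systems in the proof of Theorem~\ref{thm:pebbles} contain $\tau$-cycles. Some form of divergence is indeed necessary. Without it, \Du{} can take her initial internal steps before she sees the challenge. Note that all divergence conditions are vacuous in this setting.

\begin{prop}\label{prop:nondiv}
On non-divergent LTSs, each $\eqv{\mathrm N}{x,y}$ is characterised by a local game with two pebbles in which \Du{} wins all infinite plays.
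\end{prop}
\begin{proof}
For $x=o$, use the $(o,y,\mathrm N)$-game. On a non-divergent LTS, each of its infinite plays visits infinitely many positions.

For $x=b$, let \Sp{} at $[s,t]$ either swap the states or announce an attack. After an announcement, \Du{} slides the second pebble along a path $t\ts t_1$ of her choice. \Sp{} then either moves to $[s,t_1]$, or picks $s\tr as'$ and moves to $\dc{s',t_1}_a$. From there play continues as in Definition~\ref{def:game}, but without (M2). All walks are finite, so every infinite play again visits infinitely many positions.

Let $R$ be the set of positions won by \Du. It is symmetric. If $s\R t$, her winning answer to an attack is a path $t\ts t_1$ with $s\R t_1$. Moreover, each $s\tr as'$ is matched by some $t_1\tr{(a)}t_2\ts t'$ with $s'\R t'$, where $t_2=t'$ if $y=b$. So $R$ is loose, and Lemma~\ref{lem:closure} gives soundness.

Conversely, let $s\approx t$, where $\approx$ is $\eqv{\mathrm N}{b,y}$. She follows $\tau$-steps within the class of $t$ until she reaches a state $t_1$ that has no such step. Let $s\tr as'$. Either $a=\tau$ and $s'\approx t_1$, or there is a matching path $t_1\ts t_1'\tr at_2\ts t'$ with $t_1'\approx s$. In the second case, stuttering forces the path $t_1\ts t_1'$ to be empty. So she can answer without (M2), and all positions reached contain equivalent states.
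\end{proof}

\subsection{Simulation Games}
Dropping symmetry from Definition~\ref{def:bisim} gives \emph{$(x,y)$-simulations}, as in~\cite[Section~6.3]{FKW17}. Their union is \emph{$(x,y)$-similarity}.

\begin{prop}
If $A$ contains two visible actions $a$ and $c$, then the least number of pebbles in a local game for $(x,y)$-similarity is two for $x=o$ and three for $x=b$.
\end{prop}
\begin{proof}
For the upper bound we follow the definition literally. At $[s,t]$, \Sp{} picks a transition from $s$ to some $s'$. If its label is $\tau$, \Du{} may move to $[s',t]$ at once. Otherwise, or if she prefers, she slides along a path $t\ts t_1$. If $x=b$, a third pebble has been left on $s$, and \Sp{} may now move to $[s,t_1]$. If he does not, she continues with (M3). She must visit infinitely many positions. The positions she wins form an $(x,y)$-simulation, and any $(x,y)$-simulation supplies her with a winning strategy.

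For the lower bound, add a $c$-loop to $\ell_0$ and to $\ell'_0$ in the systems $G(\alpha)$ and $H(\alpha)$. Then $\ell_r$ weakly simulates $\ell'_j$ only if $r=j$. The proof of Lemma~\ref{lem:systems}(2) now shows that $u_n$ does not $(b,o)$-simulate $h_n$, while part~(1) is unaffected. The proof of Theorem~\ref{thm:pebbles} applies with the roles of the two pebbles exchanged.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

We have given one local game for branching, $\eta$-, delay and weak bisimilarity under all the divergence conditions of~\cite{GLT09}, and we have shown that its number of pebbles, its winning condition and its size are optimal. The number of pebbles does not depend on the divergence condition, or on what is required after the matching action. It depends only on whether the state before that action must be related to the source of the challenge.

The bounds concern local games in the sense of Definition~\ref{def:local}. In particular, Theorem~\ref{thm:size} is not a lower bound for algorithms: branching bisimilarity can be decided in $O(m\log n)$ time by partition refinement~\cite{JGKW19}.

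\subsection*{Future work}
The proof of Theorem~\ref{thm:cobuchi} uses infinite systems. We do not know whether a co-B\"uchi game with the optimal number of pebbles exists when only finite systems are considered. It would also be interesting to know whether Theorem~\ref{thm:pebbles} survives when pebbles may slide backwards. Our proof relies on a pebble being unable to return to a level it has left.

\end{document}
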